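\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\Z}{\mathcal Z}
\newcommand{\ko}{\Bbbk}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\FP}{\operatorname{FPdim}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmx}{Theorems \ref{thm:simple}, \ref{thm:nonsimple} and \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}\Large\bf
LAGRANGIAN ALGEBRAS AND CORRELATORS IN\\[3pt]
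NON-SEMISIMPLE CONFORMAL FIELD THEORY
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 2em

\noindent{\sc Abstract}\\[4pt]
We analyze all consistent systems of bulk field correlators, in the sense of Fuchs and
Schweigert, for an arbitrary modular finite ribbon category $\D$. An indecomposable system
either comes from a Lagrangian algebra with trivial twist and is non-zero at every genus, or
else vanishes at every genus $g\ge2$. Every Lagrangian algebra with trivial twist occurs, and
systems of the first kind exist precisely if $\D$ is the Drinfeld center of a pivotal finite
tensor category. Systems of the second kind are characterized by a linear condition on
Jordan-H\"older multiplicities. Unlike in rational conformal field theory, they can have a
unique vacuum.

\section{Introduction and main result}

The chiral symmetries of a two-dimensional conformal field theory determine its spaces of
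conformal blocks. To obtain correlators one must select vectors in these spaces that are
invariant under mapping class groups and compatible with sewing. For conformal blocks
based on a modular finite ribbon category $\D$, which need not be semisimple, Fuchs and
Schweigert \cite{FS1} have reduced this problem to a single equation. They show that a
consistent system of bulk field correlators is the same as a commutative symmetric Frobenius
algebra $F$ in $\D$ that is \emph{modular}. This means that its one-point correlator on the
torus, a morphism $v$ from $F$ to the coend $K$ of $\D$, is fixed by the S-transformation.

Their theorem does not tell which algebras satisfy this equation, nor for which categories
it has solutions. These questions are the subject of the present paper. Call a commutative
algebra \emph{Lagrangian} if it is simple and all its local modules are direct sums of copies
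of itself. Consistent systems decompose along with their bulk algebras, so that it is enough
to consider indecomposable ones. With the sign of the S-transformation fixed as in Section
\ref{ss:coend}, we prove

\begin{thmx}
Let $\D$ be a modular finite ribbon category over an algebraically closed field $\ko$.
\\[3pt]
{\rm(i)} The indecomposable consistent systems that have a non-zero correlator at some genus
$g\ge2$ are in bijection with pairs $(L,\eps)$, where $L$ is a Lagrangian algebra with trivial
twist and $\eps$ is a non-zero vector in the one-dimensional space $\Hom(L,\one)$. They are
exactly the systems whose bulk algebra is simple, and they are non-zero at every genus.
\\[3pt]
{\rm(ii)} Such systems exist if and only if $\D$ is ribbon equivalent to the Drinfeld center of
a pivotal finite tensor category.
\\[3pt]
{\rm(iii)} In characteristic zero, a simple commutative algebra with trivial twist yields a
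consistent system as soon as its torus partition function is S-invariant.
\\[3pt]
{\rm(iv)} An indecomposable commutative symmetric Frobenius algebra $F$ has a unique simple
quotient algebra $B$. It is modular if and only if the sum of the characters of its composition
factors, a vector in $\Hom(B,K)$, is S-invariant.
\end{thmx}

We also determine which algebras $B$ and which composition factors occur in (iv).

\medskip

For the enveloping category of a semisimple modular category, Kong and Runkel
\cite[Thm.\,3.4]{KoR} have shown that a \emph{haploid} commutative symmetric Frobenius algebra,
i.e.\ one with $\Hom(\one,F)\cong\ko$, is modular iff it has the dimension of a Lagrangian
algebra, and that it is then special. Their proof divides by quantum dimensions, which
may vanish in our setting. The natural extension of their theorem is in fact false: in
Proposition \ref{prop:example} we exhibit a haploid modular Frobenius algebra that is not
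Lagrangian, and a haploid commutative symmetric Frobenius algebra of Lagrangian dimension that
is not modular. Simplicity has to take over the role of haploidity.

Beyond semisimplicity, modular Frobenius algebras were first obtained from factorizable Hopf
algebras \cite{FSS}. The strongest earlier result that we know of is due to Woike \cite{Wo}.
For a modular category $\C$ he constructs open-closed correlators based on
$\C\boxtimes\C^{\rm rev}$ from any special symmetric Frobenius algebra in $\C$, and shows that
this gives all open-closed systems obeying a compatibility between bulk and boundary. An
approach through three-dimensional topological field theory is developed in \cite{HR}. We
treat bulk correlators only, but we do not assume that $\D$ is an enveloping category, that a
boundary theory exists, or that any algebra is special. On the algebraic side, Shimizu and
Yadav \cite{SY2} have classified the Lagrangian algebras in a Drinfeld center by module
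categories. By (i), their result becomes a classification of correlators.

Two matters are not settled here. We do not list the non-simple algebras up to isomorphism;
already for vector spaces this would mean listing all commutative Frobenius algebras. And we do
not know whether in characteristic zero a category that is not a Drinfeld center can carry a
non-zero system, which would have to vanish at all genera $g\ge2$. Corollary \ref{cor:exist}
reduces this to a question about characters.

\medskip

Our strategy is to translate $v$ and its S-transform into two natural endomorphisms $\alpha$ and
$\beta$ of the identity functor on $F$-modules. The image of $\alpha$ is always a local module,
while the image of $\beta$ is always generated by copies of $F$. Modularity is the equality
$\alpha=\beta$, and for simple $F$ comparing the two images leads to the Lagrangian property.
In the semisimple case $\alpha$ is, up to normalization, the familiar projector to local modules
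\cite{FFRS}. We use it without normalizing, since it need not be a multiple of an idempotent.

Section \ref{sec2} provides the required facts about the coend, characters and commutative
algebras. In Section \ref{sec3} we reformulate modularity and derive a bound from the invariance
of the partition function. The main results are proved in Section \ref{sec4}.

\section{Characters and commutative algebras}\label{sec2}

Throughout, $\ko$ is algebraically closed, of any characteristic unless stated otherwise, and
$\D$ is a strict modular finite ribbon category over $\ko$. As in \cite{FS1}, $c$ is the
braiding, $\theta$ the twist and $\pi$ the pivotal structure. The dualities are
$b_X\colon\one\to X\ot X^\vee$ and $d_X\colon X^\vee\ot X\to\one$, together with
$\tilde b_X\colon\one\to X^\vee\ot X$ and $\tilde d_X\colon X\ot X^\vee\to\one$. We write
composition as juxtaposition, and $X$ for $\id_X$ inside tensor products. The monodromy
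$c^2_{X,Y}:=c_{Y,X}c_{X,Y}$ satisfies
\begin{equation}\label{hex}
c^2_{X\ot W,Y}=(X\ot c_{Y,W})(c^2_{X,Y}\ot W)(X\ot c_{W,Y}).
\end{equation}
Projective objects of $\D$ are injective and form a tensor ideal \cite{EGNO}.

\subsection{The coend and the S-transformation}\label{ss:coend}

We recall the following from \cite{Ly,KL} and \cite[Sects.\,2.3\,\&\,3.2]{FS1}. The coend
$K=\int^X X\ot X^\vee$, with dinatural family $\iota$, is a Hopf algebra with counit
$\eps_K\iota_X=\tilde d_X$ and a non-zero two-sided integral $\Lambda\colon\one\to K$. Define
$\mathcal Q$, $S$ and $T$ by
\[
\mathcal Q(\iota_X\ot\iota_Y)=(\iota_X\ot\iota_Y)(X\ot c^2_{X^\vee,Y}\ot Y^\vee),\qquad
S=(\eps_K\ot K)\mathcal Q(K\ot\Lambda)
\]
and $T\iota_X=\iota_X(\theta_X\ot X^\vee)$. Modularity of $\D$ means that the pairing
$\varpi=(\eps_K\ot\eps_K)\mathcal Q$ is non-degenerate. Equivalently \cite[Thm.\,1.1]{Sh2},
every object having trivial monodromy with all objects is a direct sum of copies of $\one$.
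The antipode of $K$ and its inverse are, in some order, the morphisms $s_\pm$ given by
\begin{equation}\label{antipode}
s_+\iota_X=\iota_{X^\vee}(X^\vee\ot\pi_X\theta_X)\,c_{X,X^\vee},\qquad
s_-\iota_X=\iota_{X^\vee}(X^\vee\ot\pi_X\theta_X^{-1})\,c_{X^\vee,X}^{-1}.
\end{equation}
The integral is normalized such that $S^2$ is the inverse antipode. Then $(ST)^3=\zeta S^2$
with $\zeta\in\ko^\times$. This fixes $\Lambda$ up to a sign, and changing the sign of $\Lambda$
changes the signs of $S$ and $\zeta$. \emph{If $\zeta\in\{\pm1\}$, we choose the sign for which
$\zeta=1$.} No other choice is of interest, since a non-zero morphism fixed by $S$ and $T$
forces $\zeta=1$.

Every object $W$ carries a right action $r_W$ of $K$, natural in $W$, given by
\[
r_W(W\ot\iota_Y)=(W\ot\tilde d_Y)(c^2_{W,Y}\ot Y^\vee).
\]
For $x\colon U\to K$ set $\Psi(x)_W:=r_W(W\ot x)$. Since
$\varpi(\iota_Z\ot x)=\tilde d_Z(Z\ot\Psi(x)_{Z^\vee})$, the map $\Psi$ is injective. In
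particular $\sigma:=\Psi(\Lambda)$ is a non-zero natural endomorphism of the identity functor.
The first two parts of the following lemma are well known (compare \cite{KL,GR}).

\begin{lem}\label{lem:sigma}
{\rm(i)} For each $W$ we have $\sigma_W=\sum_a u_aw_a$ with $u_a\in\Hom(\one,W)$ and
$w_a\in\Hom(W,\one)$.
\\[2pt]
{\rm(ii)} If $W$ is projective, then $(u_a)$ and $(w_a)$ can be taken to be bases.
\\[2pt]
{\rm(iii)} For all objects $X$ and $W$,
\begin{equation}\label{PsiS}
\Psi(S\iota_X)_W=(\tilde d_X\ot W)(X\ot\sigma_{X^\vee\ot W})\,c_{W,X\ot X^\vee}.
\end{equation}
\end{lem}

\begin{proof}
(i) As $\Lambda$ is an integral, $r_W(\sigma_W\ot K)=\sigma_W\ot\eps_K$. Thus $K$ acts trivially
on the image of $\sigma_W$. The image therefore has trivial monodromy with all objects, and is a
sum of copies of $\one$.

(ii) By naturality we may take $W$ indecomposable. By (i), $\sigma_W=0$ unless $W$ is the
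projective cover $P_\one$ of $\one$. Hence $\sigma_{P_\one}\ne0$, so that $P_\one$ is also the
injective hull of $\one$. The spaces $\Hom(\one,W)$ and $\Hom(W,\one)$ are thus both
one-dimensional for $W=P_\one$, and both zero otherwise.

(iii) Set $\ell:=(\tilde d_X\ot Y)(X\ot c^2_{X^\vee,Y})$, so that
$(\eps_K\ot K)\mathcal Q(\iota_X\ot\iota_Y)=\iota_Y(\ell\ot Y^\vee)$. Naturality of the braiding
and \eqref{hex} give
\begin{align*}
c^2_{W,Y}(W\ot\ell)
&=c_{Y,W}(\ell\ot W)(X\ot X^\vee\ot c_{W,Y})(c_{W,X\ot X^\vee}\ot Y)\\
&=(\tilde d_X\ot W\ot Y)(X\ot c^2_{X^\vee\ot W,Y})(c_{W,X\ot X^\vee}\ot Y).
\end{align*}
Tensoring with $Y^\vee$ and composing with $W\ot\tilde d_Y$ we find, as $Y$ is arbitrary,
\[
r_W\big(W\ot(\eps_K\ot K)\mathcal Q(\iota_X\ot K)\big)
=(\tilde d_X\ot W)(X\ot r_{X^\vee\ot W})(c_{W,X\ot X^\vee}\ot K).
\]
Now insert $\Lambda$ in the last factor.
\end{proof}

\subsection{Characters}

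The \emph{character} of a left module $(M,\lambda)$ over an algebra $A$ in $\D$ is
\[
\chi_M:=\iota_M(\lambda\ot M^\vee)(A\ot b_M)\ \in\Hom(A,K).
\]
For $A=\one$ we write $z_M=\iota_Mb_M$ instead; these are the internal characters of \cite{Sh1}.

\begin{lem}\label{lem:char}
Characters are additive on short exact sequences of modules, and $S^2z_X=z_{X^\vee}$.
\end{lem}

\begin{proof}
Let $0\to M'\xrightarrow{i}M\xrightarrow{q}M''\to0$ be exact, and set
$x_M:=(\lambda\ot M^\vee)(A\ot b_M)$. As $M'$ is a submodule, $x_M$ takes values in the kernel
$N=M'\ot M^\vee+M\ot M''^\vee$ of $q\ot i^\vee$. The morphisms $M\ot i^\vee$ and $q\ot M^\vee$
restrict to $p'\colon N\to M'\ot M'^\vee$ and $p''\colon N\to M''\ot M''^\vee$, with
$p'x_M=x_{M'}$ and $p''x_M=x_{M''}$. By dinaturality, $\iota_M=\iota_{M'}p'+\iota_{M''}p''$ on
each of the two subobjects spanning $N$. This proves additivity. By \eqref{antipode},
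$s_\pm z_X=\iota_{X^\vee}(X^\vee\ot\pi_X)\tilde b_X=z_{X^\vee}$.
\end{proof}

\subsection{Lagrangian algebras}

Let $(A,m,\eta)$ be a commutative algebra. By a module $(Y,\rho)$ we mean a right module; it is
also a left module via $\lambda:=\rho\,c_{A,Y}$. It is \emph{local} if $\rho\,c^2_{Y,A}=\rho$.
Local modules form a braided monoidal category under $\ot_A$, and commutative algebras in that
category are commutative algebras in $\D$ \cite{Pa}. If $\theta_A=\id$, then
\begin{equation}\label{twist}
\rho\,c^2_{Y,A}=\theta_Y\,\rho\,(\theta_Y^{-1}\ot A),
\end{equation}
so that $Y$ is local iff $\theta_Y$ is a module morphism. In particular, modules with trivial
twist are local. This applies to the coinduced module $A^\vee$, which is characterized by
$\Hom_A(Y,A^\vee)\cong\Hom(Y,\one)$.

The submodules of $A$ are its ideals. We call $A\ne0$ \emph{simple} if it has no ideals other
than $0$ and $A$. In that case $\Hom(\one,A)\cong\Hom_A(A,A)=\ko$ by Schur's lemma.

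\begin{defi}
A \emph{Lagrangian algebra} is a simple commutative algebra $L$ such that every local
$L$-module is a direct sum of copies of $L$.
\end{defi}

For a finite tensor category $\C$, let $U\colon\Z(\C)\to\C$ be the forgetful functor from the
Drinfeld center and $R$ its right adjoint. We use the following known results.

\begin{prop}\label{prop:known}
{\rm(i) \cite[Thm.\,7.1]{CSZ}} An algebra in a finite tensor category is exact iff it has no
non-zero nilpotent ideal, iff it is a finite product of simple algebras.
\\[2pt]
{\rm(ii) \cite{SY1}} The local modules over an exact simple commutative algebra $A$ in $\D$
form a finite tensor category of Frobenius-Perron dimension $\FP(\D)/\FP(A)^2$. Thus, by
{\rm(i)}, every simple commutative algebra obeys $\FP(A)^2\le\FP(\D)$, with equality iff it is
Lagrangian.
\\[2pt]
{\rm(iii) \cite{SY1}} The algebra $R(\one)\in\Z(\C)$ is Lagrangian. For every Lagrangian algebra
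$L\in\D$ there are a finite tensor category $\C$ and a braided equivalence $\D\simeq\Z(\C)$ that
maps $L$ to $R(\one)$.
\end{prop}

A commutative Frobenius algebra is symmetric iff its twist is trivial \cite[Sect.\,4.2]{FS1}.

\begin{lem}\label{lem:frob}
Let $L$ be a Lagrangian algebra with trivial twist. Then $\Hom(L,\one)$ is one-dimensional, and
each of its non-zero vectors is the counit of a unique symmetric Frobenius structure on the
algebra $L$.
\end{lem}

\begin{proof}
The module $L^\vee$ is local and has the same length in $\D$ as $L$, so it is isomorphic to $L$.
Hence $\Hom(L,\one)\cong\Hom_L(L,L^\vee)$ is one-dimensional, and its non-zero vectors correspond
to isomorphisms $L\to L^\vee$, i.e.\ to Frobenius forms.
\end{proof}

The next lemma is close to the description of ribbon structures on centers in \cite{Sh3}.

\begin{lem}\label{lem:pivotal}
Suppose that $\Z(\C)$ is endowed with a ribbon structure. Its pivotal structure is induced by a
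pivotal structure on $\C$ if and only if $\theta_{R(\one)}=\id$.
\end{lem}

\begin{proof}
We have $\pi_X=(d_Xc_{X,X^\vee}\ot X^{\vee\vee})(\theta_X\ot b_{X^\vee})$. Let $f\colon UX\to\one$
be any morphism of $\C$. Since the half-braiding of $X$ is natural with respect to $f^\vee$,
\[
f^{\vee\vee}\pi_X=d_X\,c_{X,X^\vee}(\theta_X\ot f^\vee)=d_X(f^\vee\ot\theta_X)=f\,\theta_X .
\]
By adjunction, $f\theta_X=f$ holds for all $X$ and $f$ iff $\theta_{R(\one)}=\id$. So this
condition says that $U(\pi)$ is natural with respect to all morphisms $UX\to\one$ of $\C$, and
it is therefore necessary.

Assume that it holds. By duality and monoidality of $\pi$, the family $U(\pi)$ is then natural
with respect to all morphisms $UX\to UY$ of $\C$. The counit $UR(V)\to V$ is an epimorphism for
every $V\in\C$, because $U$ is surjective \cite{EGNO}. Thus $V$ is, functorially, the cokernel of a
morphism $UX\to UY$. As the double dual and the tensor product are exact, $U(\pi)$ extends to a
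monoidal natural isomorphism $V\to V^{\vee\vee}$.
\end{proof}

\section{The modularity condition}\label{sec3}

\subsection{Correlators}

Let $(F,m,\eta,\Delta,\eps)$ be a commutative symmetric Frobenius algebra. Then
\[
\theta_F=\id,\qquad m\,c_{F,F}^{\pm1}=m,\qquad c_{F,F}^{\pm1}\Delta=\Delta,
\]
and the isomorphism $\Phi:=(\eps m\ot F^\vee)(F\ot b_F)$ satisfies $\Phi^\vee\pi_F=\Phi$, or
equivalently $\tilde d_F(F\ot\Phi)=\eps m$. Set
\[
v:=\iota_F(F\ot\Phi)\Delta,\qquad \tau:=(F\ot v)\Delta,\qquad
\tau^{(0)}:=\id_F,\qquad\tau^{(g)}:=(\tau^{(g-1)}\ot K)\,\tau .
\]
The algebra $F$ is \emph{modular} if $Sv=v$. By \cite[Thm.\,4.10\,\&\,Prop.\,4.11]{FS1}, the
consistent systems with bulk object $F$ are in bijection with the modular Frobenius structures
on $F$, and the correlator for a connected surface of genus $g$ with $p$ incoming and $q$
outgoing boundary circles is
\begin{equation}\label{corr}
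(\Delta^{(q)}\ot K^{\ot g})\,\tau^{(g)}\,m^{(p)} .
\end{equation}
Here $m^{(p)}$ and $\Delta^{(q)}$ are the iterated product and coproduct. (The expression for
$\tau$ in \cite{FS1} takes the form above by the Frobenius property and coassociativity.)

The Frobenius property gives $(F\ot\Phi)\Delta=(m\ot F^\vee)(F\ot b_F)$, so that $v=\chi_F$. In
particular the torus partition function is $v\eta=z_F$. From \eqref{antipode} and dinaturality we
get $s_\pm v=\iota_{F^\vee}(\Phi\ot\pi_F)\Delta=\iota_F(F\ot\Phi^\vee\pi_F)\Delta=v$. Hence
\begin{equation}\label{S2v}
S^2v=v=Tv .
\end{equation}

\subsection{Two natural endomorphisms}

For an $F$-module $(Y,\rho)$, the coaction $\delta_Y:=(\rho\ot F)(Y\ot\Delta\eta)$ is a module
morphism to the free module $Y\ot F$. As for any Frobenius algebra, the map
\begin{equation}\label{coind}
\Hom(Y,W)\to\Hom_F(Y,W\ot F),\qquad f\mapsto\hat f:=(f\ot F)\delta_Y
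\end{equation}
is bijective, with inverse given by composition with $W\ot\eps$. Likewise
$u\mapsto\check u:=\rho(u\ot F)$ is a bijection from $\Hom(\one,Y)$ to $\Hom_F(F,Y)$. We define
\[
\alpha_Y:=\rho\,c^2_{Y,F}\,\delta_Y\qquad\text{and}\qquad
\beta_Y:=\rho\,(\sigma_Y\ot F)\,\delta_Y=\sum\nolimits_a\check u_a\hat w_a,
\]
where $\sigma_Y=\sum_au_aw_a$ as in Lemma \ref{lem:sigma}. Both families are natural with respect
to module morphisms, and $\beta_Y$ is itself a module morphism.

\begin{lem}\label{lem:alpha}
{\rm(i)} Each $\alpha_Y$ is a module morphism, and its image is a local module.
\\[2pt]
{\rm(ii)} For $W\in\D$ and $M$ a local module, $\alpha_{W\ot M}=\alpha_{W\ot F}\ot_FM$ under the
identification $(W\ot F)\ot_FM=W\ot M$.
\end{lem}

\begin{proof}
Let $M$ be local, so that $\lambda=\rho\,c_{F,M}=\rho\,c_{M,F}^{-1}$. Naturality of the braiding
and cocommutativity give
\[
c_{M,F}\delta_M=(F\ot\rho)(c_{M,F}\ot F)(M\ot\Delta\eta)=(F\ot\lambda)(\Delta\eta\ot M)=:\delta'_M .
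\]
With \eqref{hex} it follows that
\begin{equation}\label{alphaM}
\alpha_{W\ot M}=(W\ot\lambda)(c^2_{W,F}\ot M)(W\ot\delta'_M),
\end{equation}
and in particular
\begin{equation}\label{alphaF}
\alpha_{W\ot F}=(W\ot m)(c^2_{W,F}\ot F)(W\ot\Delta).
\end{equation}
The latter is a composite of module morphisms. Every module is a quotient of a free one, so by
naturality every $\alpha_Y$ is a module morphism.

By \eqref{twist}, $\alpha_Y=\theta_Yt$ with the module morphism
$t=\rho(\theta_Y^{-1}\ot F)\delta_Y$. The image $I$ of $t$ is a submodule, and it is also the
image of $\alpha_Y$. Since $t\colon Y\to I$ is an epimorphism and both $t$ and $\theta_It$ are
module morphisms, so is $\theta_I$. Thus $I$ is local, which proves (i).

For a module endomorphism $f$ of $W\ot F$ we have $f\ot_FM=(W\ot\lambda)(f(W\ot\eta)\ot M)$.
Inserting \eqref{alphaF} and using that $\lambda$ is an action gives \eqref{alphaM}, which
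proves (ii).
\end{proof}

\begin{prop}\label{prop:criterion}
For any $\kappa\in\ko$ we have $v=\kappa\,Sv$ if and only if $\alpha=\kappa\beta$. In particular,
$F$ is modular if and only if $\alpha=\beta$.
\end{prop}

\begin{proof}
The families $\alpha$ and $\beta$ are determined by their values on free modules. By
\eqref{coind} and the injectivity of $\Psi$ it is thus enough to show that
\[
\Psi(v)_W=(W\ot\eps)\,\alpha_{W\ot F}\qquad\text{and}\qquad
\Psi(Sv)_W=(W\ot\eps)\,\beta_{W\ot F}.
\]
The first equality follows from \eqref{alphaF} and $\tilde d_F(F\ot\Phi)=\eps m$. For the second
we apply \eqref{PsiS} and use the naturality of $\sigma$ with respect to $\Phi\ot W$ and
$c_{W,F}$:
\[
\Psi(Sv)_W=(\eps m\ot W)(F\ot c_{W,F}\,\sigma_{W\ot F})(c_{W,F}\ot F)(W\ot\Delta).
\]
Write $\sigma_{W\ot F}=\sum_au_aw_a$. Cocommutativity gives
\[
(F\ot w_a)(c_{W,F}\ot F)(W\ot\Delta)=(F\ot w_a)\,c_{W\ot F,F}\,(W\ot\Delta)=\hat w_a .
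\]
From $F\ot u_a=c_{W\ot F,F}(u_a\ot F)$ and commutativity we get
\[
(\eps m\ot W)(F\ot c_{W,F}u_a)=(\eps m\ot W)\,c_{W,F\ot F}\,(W\ot c_{F,F})(u_a\ot F)
=(W\ot\eps)\,\check u_a .
\]
Summing over $a$ yields the claim.
\end{proof}

\subsection{The torus partition function}

We now study the weaker condition $Sz_N=z_N$, for an arbitrary object $N$. The endomorphisms
$\varphi_X$ used below, and the existence of simple projective objects in characteristic zero,
are due to Gainutdinov and Runkel \cite{GR}. We write $[N:V]$ for Jordan-H\"older
multiplicities.

\begin{prop}\label{prop:bound}
Let $\ko$ have characteristic zero. There is a simple projective object $V\in\D$ with the
following property. If $N\ne0$ and $Sz_N=z_N$, then $\FP(N)^2\ge\FP(\D)$, and in the case of
equality $[N:V]=1$.
\end{prop}

\begin{proof}
Fix an embedding of the complex algebraic numbers in $\ko$, so that Frobenius-Perron dimensions
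can be viewed in $\ko$. By Lemma \ref{lem:char}, the natural endomorphisms
$\Omega_X:=\Psi(z_X)$ and $\varphi_X:=\Psi(Sz_X)$ of the identity functor depend linearly on the
class of $X$ in the Grothendieck algebra of $\D$ over $\ko$. The component $\Omega_{X,W}$ is the
partial trace of $c^2_{W,X}$ over $X$. Hence $\Omega_{X\ot Y}=\Omega_X\Omega_Y$, and
$\Omega_{X,W}$ factors through a projective object whenever $X$ is projective.

For projective $W$, Lemma \ref{lem:sigma} and duality give $\varphi_{X,W}=\sum_ag_af_a$ with bases
$(f_a)$ of $\Hom(W,X)$ and $(g_a)$ of $\Hom(X,W)$. So for $X$ simple and $W$ indecomposable
projective, $\varphi_{X,W}\ne0$ iff $W$ is the projective cover $P_X$. Consequently $z$ is
injective on the Grothendieck algebra. Moreover, let $W$ be simple and projective, and let $e_W$
be the projector to its block. Then there is $t_W\in\ko^\times$ such that
\[
\varphi_W=t_W\,e_W\qquad\text{and}\qquad\varphi_{X,W}=t_W\,[X:W]\,\id_W\quad\text{for all }X.
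\]

Let $G=\sum_X\FP(X)[P_X]$, summed over the simple objects, and $D=\FP(G)=\FP(\D)$. We have
$[Y]\,G=\FP(Y)\,G$ for every $Y$ \cite[Sect.\,6.1]{EGNO}. Thus $e:=\Omega_G/D$ is a non-zero
idempotent with $\Omega_Ye=\FP(Y)\,e$. It is a sum of block projectors. For a simple object $W$
in one of these blocks, $\id_W=\Omega_{G,W}/D$ factors through a projective object, so that $W$
is projective. Hence $e=\sum_{W\in\mathcal I}e_W$ for a non-empty set $\mathcal I$ of simple
projective objects. Choose $V\in\mathcal I$.

By injectivity of $\Psi$, the last equality says that $z_G=D\sum_{W\in\mathcal I}t_W^{-1}Sz_W$.
Applying $S$ gives $Sz_G=D\sum_{W\in\mathcal I}t_W^{-1}z_{W^\vee}$. We apply $\Psi$, evaluate at
$V$ and use $[G:V]=\FP(V)$, to obtain
\[
t_V\FP(V)=D\sum\nolimits_{W\in\mathcal I}t_W^{-1}\FP(W).
\]
If $Sz_N=z_N$, then evaluating $\varphi_N=\Omega_N$ at $W\in\mathcal I$ gives
$t_W[N:W]=\FP(N)$. For $N\ne0$ we conclude that $[N:W]\ge1$ for all $W\in\mathcal I$ and that
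\[
\FP(N)^2\,\FP(V)=D\,[N:V]\sum\nolimits_{W\in\mathcal I}[N:W]\,\FP(W).
\]
This is an equality of positive real numbers, and both assertions follow from it.
\end{proof}

\section{Consistent systems of correlators}\label{sec4}

A commutative symmetric Frobenius algebra is, uniquely, a finite product of indecomposable ones,
corresponding to the primitive idempotents of $\Hom(\one,F)$. The morphisms $v$ and \eqref{corr}
are sums over the factors, and $F$ is modular iff each factor is. We say accordingly that a
consistent system is the direct sum of \emph{indecomposable} systems.

\subsection{Simple bulk algebras}

\begin{thm}\label{thm:simple}
For a simple commutative algebra $F$ with trivial twist the following are equivalent:
\begin{itemize}\setlength{\itemsep}{0pt}
\item[\rm(a)] $F$ is Lagrangian.
\item[\rm(b)] The algebra $F$ admits the structure of a modular Frobenius algebra.
\end{itemize}
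If they hold, then every non-zero morphism $F\to\one$ is the counit of such a structure, and
$\tau^{(g)}$ is a monomorphism for every $g$. In characteristic zero they are also equivalent to
\begin{itemize}
\item[\rm(c)] $Sz_F=z_F$.
\end{itemize}
\end{thm}

\begin{proof}
In both (a) and (b), $F$ is symmetric Frobenius, in case (a) by Lemma \ref{lem:frob} and with any
non-zero counit. We begin with an observation that is needed in both directions. Choose a
monomorphism $j\colon F\to P$ to a projective object of $\D$, and set $Y:=P\ot F$. We claim:
\begin{itemize}
\item[$(*)$] For every local module $M$, the image of $\beta_Y\ot_FM$ has a submodule isomorphic
to $M$.
\end{itemize}
Indeed, $Y$ is projective in $\D$. By Lemma \ref{lem:sigma}(ii),
$\beta_Y=\sum_{a=1}^n\check u_a\hat w_a$ with bases $(\check u_a)$ of $\Hom_F(F,Y)$ and
$(\hat w_a)$ of $\Hom_F(Y,F)$. As $F$ is a simple module, $(\hat w_a)\colon Y\to F^{\oplus n}$ is
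an epimorphism. It remains one after applying the right exact functor $-\ot_FM$. The image of
$\beta_Y\ot_FM$ is therefore the sum of the images of the morphisms $\check u_a\ot_FM$. The
morphism $\hat\jmath=(j\ot F)\Delta$ is a linear combination of the $\check u_a$, so this sum
contains the image of $\hat\jmath\ot_FM=(j\ot M)\,\delta'_M$. The latter is a monomorphism,
because $(\eps\ot M)\delta'_M=\id_M$. This proves $(*)$. Taking $M=F$ shows that $\beta\ne0$.

Note also that the image of any component of $\beta$ is a quotient of a sum of copies of the
simple module $F$, and hence is itself such a sum.

\smallskip
(b)$\Rightarrow$(a): By Proposition \ref{prop:criterion}, $\alpha=\beta$. For a local module $M$,
Lemma \ref{lem:alpha}(ii) gives
\[
\beta_Y\ot_FM=\alpha_{P\ot F}\ot_FM=\alpha_{P\ot M}=\beta_{P\ot M}.
\]
By $(*)$, $M$ is thus a submodule of a sum of copies of $F$, so it is such a sum.

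\smallskip
(a)$\Rightarrow$(b): Let $\mathcal N$ be the space of natural endomorphisms of the identity
functor on $F$-modules all of whose images are sums of copies of $F$. It contains $\beta$, and by
Lemma \ref{lem:alpha}(i) and (a) it contains $\alpha$. We show that $\dim\mathcal N\le1$.

An element of $\mathcal N$ is determined by its values on the indecomposable projective modules.
It vanishes on all of these except for the projective cover $Q$ of $F$, on which it factors as
$Q\to F\to Q$. Now $Q$ is a summand of $P'\ot F$ for some projective $P'\in\D$, and $P'\ot F$ is
an injective module by \eqref{coind}. So $Q$ is indecomposable injective and has a simple socle.
Hence $\dim\Hom_F(F,Q)\le1$, while $\dim\Hom_F(Q,F)=1$, which gives the bound.

Since $\beta\ne0$, we have $\alpha=\kappa\beta$ for some $\kappa\in\ko$, and so $v=\kappa Sv$. The
proof of Proposition \ref{prop:criterion} shows that $Sv\ne0$, whence $v\ne0$ and $\kappa\ne0$.
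Now \eqref{S2v} gives $\kappa^2=1$, and applying $(ST)^3=\zeta S^2$ to $v$ gives $\zeta=\kappa$.
By our choice of sign, $\kappa=1$. Thus $F$ is modular.

\smallskip
The morphism $\tau$ is left $F$-linear, and it is non-zero since $(\eps\ot K)\tau=v$. As $F$ is
simple, $\tau$ is a monomorphism, and then so is every $\tau^{(g)}$. Finally, (b) implies (c)
because $z_F=v\eta$. In characteristic zero (c) implies $\FP(F)^2\ge\FP(\D)$ by Proposition
\ref{prop:bound}, and hence (a) by Proposition \ref{prop:known}(ii).
\end{proof}

\subsection{Non-simple bulk algebras}

Let $F$ be an indecomposable commutative symmetric Frobenius algebra, $J$ its largest nilpotent
ideal, and $\pr\colon F\to B:=F/J$ the projection. Denote by $\gr F$ the direct sum of the
composition factors of the $F$-module $F$, counted with multiplicity. The nilpotent ideal $J$ acts
as zero on simple modules, so $\gr F$ is a semisimple $B$-module with trivial twist.

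\begin{lem}\label{lem:local}
The algebra $B$ is simple, every proper ideal of $F$ lies in $J$, and $v=\chi_{\gr F}\,\pr$,
where $\chi_{\gr F}\in\Hom(B,K)$ is the character of the $B$-module $\gr F$.
\end{lem}

\begin{proof}
By Proposition \ref{prop:known}(i), $B$ is a product of simple algebras. If there were several
factors, then $F$ would have proper ideals with $I_1+I_2=F$ and $I_1I_2\subset J$. For large $n$
we would get $I_1^n+I_2^n=F$ and $I_1^n\cap I_2^n=I_1^nI_2^n=0$, contradicting
indecomposability. So $B$ is simple. If an ideal $I$ does not lie in $J$, then $I+J=F$, and thus
$F=(I+J)^n\subset I+J^n=I$ for large $n$. The last claim follows from $v=\chi_F$ and Lemma
\ref{lem:char}.
\end{proof}

\begin{defi}
A module $E$ over a commutative algebra with trivial twist is \emph{orthogonal} if $\theta_E=\id$
and $E$ is endowed with a non-degenerate pairing $h\colon E\ot E\to\one$ such that $h\,c_{E,E}=h$
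and $h(\rho\ot E)=h(E\ot\lambda)$.
\end{defi}

Let now $B$ be any simple commutative algebra with trivial twist and $E$ an orthogonal
$B$-module. The pairing $h$ factors through $E\ot_BE$. It thus corresponds to a morphism
$\mu\colon E\ot_BE\to B^\vee$ of local modules that is invariant under the braiding. On
\[
B[E]:=B\oplus E\oplus B^\vee
\]
we define a product in the category of local $B$-modules. The summand $B$ is the unit, the product
on $E\ot_BE$ is $\mu$, and all other products among $E$ and $B^\vee$ are zero. This product is
commutative. It is associative because all triple products in $E\oplus B^\vee$ vanish.

As counit take $\eta^\vee\colon B^\vee\to\one$, extended by zero. The resulting form pairs $B$
with $B^\vee$ by evaluation and $E$ with itself by $h$, so it is non-degenerate. Since the twist
is trivial, $B[E]$ is a commutative symmetric Frobenius algebra in $\D$. The ideal
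$E\oplus B^\vee$ is non-zero and nilpotent, with quotient $B$. Hence $B[E]$ is indecomposable and
not simple. By Lemma \ref{lem:char} its one-point correlator is
\begin{equation}\label{vBE}
v=(\chi_B+\chi_E+\chi_{B^\vee})\,\pr .
\end{equation}

\begin{thm}\label{thm:nonsimple}
Let $F$ be an indecomposable commutative symmetric Frobenius algebra.
\\[2pt]
{\rm(i)} $F$ is modular if and only if $S\chi_{\gr F}=\chi_{\gr F}$ in $\Hom(B,K)$.
\\[2pt]
{\rm(ii)} If $F$ is not simple, then $\tau^{(g)}=0$ for all $g\ge2$.
\\[2pt]
{\rm(iii)} The pairs $(B,\gr F)$ that arise from non-simple $F$ are exactly the pairs
$(B,B\oplus E\oplus B^\vee)$, with $B$ a simple commutative algebra with trivial twist and $E$ a
semisimple orthogonal $B$-module.
\end{thm}

\begin{proof}
(i) follows from Lemma \ref{lem:local}, as $\pr$ is an epimorphism.

(ii) The orthogonal complement $J^\perp$ of $J$ with respect to $\eps m$ is an ideal. It obeys
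$J^\perp J=0$, by invariance and non-degeneracy of the form. As $J\ne0$, it is a proper ideal, so
that $J^\perp\subset J$ and $J^\perp J^\perp=0$. Under the identification $\Phi$, the dual of
$\Delta$ is $m$ and the dual of $\pr$ is the inclusion of $J^\perp\cong B^\vee$. Hence
$(\pr\ot\pr)\Delta=0$. Since $v$ factors through $\pr$, coassociativity gives
$\tau^{(2)}=(F\ot(v\ot v)\Delta)\Delta=0$. The claim follows by recursion.

(iii) The module $B^\vee$ is simple, being dual to $B$. So each of the listed pairs is realized
by $B[E]$. Conversely, the filtration $J^\perp\subset J\subset F$ has the subquotients $B^\vee$,
$J/J^\perp$ and $B$, and $\eps m$ makes $J/J^\perp$ an orthogonal $F$-module. It remains to see
that the semisimplification of an orthogonal module $E_0$ is orthogonal.

We use induction on the length. Let $I\subset E_0$ be a simple submodule. If $I\cap I^\perp=0$,
then $E_0=I\oplus I^\perp$ is a sum of orthogonal modules. Otherwise $I\subset I^\perp$, and the
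pairing of $E_0$ induces orthogonal structures on the semisimple module $I\oplus E_0/I^\perp$ and
on $I^\perp/I$. In either case the induction hypothesis applies.
\end{proof}

For $\D$ the category of vector spaces, (ii) is the known fact that the handle element of a local
Frobenius algebra lies in its socle \cite{Ab}.

\subsection{Classification and existence}

Combining the two cases we arrive at

\begin{thm}\label{thm:main}
Let $\D$ be a modular finite ribbon category.
\\[2pt]
{\rm(i)} An indecomposable consistent system has a non-zero correlator at some genus $g\ge2$ iff
it has one at every genus, iff its bulk algebra is simple. These systems are in bijection with
the pairs consisting of a Lagrangian algebra $L$ with trivial twist and a non-zero morphism
$L\to\one$.
\\[2pt]
{\rm(ii)} A consistent system with a non-zero correlator on a connected surface of genus $g\ge2$
exists iff $\D$ is ribbon equivalent to $\Z(\C)$, with the induced pivotal structure, for some
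pivotal finite tensor category $\C$.
\\[2pt]
{\rm(iii)} For $\D=\Z(\C)$ as in {\rm(ii)}, the isomorphism classes of the algebras $L$ in
{\rm(i)} are in bijection with the equivalence classes of indecomposable exact $\C$-module
categories that are unimodular and admit a pivotal structure.
\end{thm}

\begin{proof}
In view of \eqref{corr}, part (i) is the combination of Theorems \ref{thm:simple} and
\ref{thm:nonsimple}(ii). A system as in (ii) has an indecomposable summand as in (i). So it exists
iff $\D$ contains a Lagrangian algebra with trivial twist, and (ii) follows from Proposition
\ref{prop:known}(iii) and Lemma \ref{lem:pivotal}.

By \cite[Thm.\,1]{SY2}, assigning to a module category its adjoint algebra is a bijection from
classes of indecomposable exact $\C$-module categories to classes of Lagrangian algebras in
$\Z(\C)$, and the algebra is symmetric Frobenius iff the module category is pivotal and
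unimodular. Together with Lemma \ref{lem:frob} this gives (iii).
\end{proof}

If the correlators are allowed to vanish at higher genus, then existence depends on characters
only.

\begin{cor}\label{cor:exist}
A consistent system with non-zero bulk object exists iff $\D$ has an object $N$ with
$\theta_N=\id$, $[N:\one]\ge1$ and $Sz_N=z_N$.
\end{cor}

\begin{proof}
The bulk object of such a system has these properties. Conversely, by Lemma \ref{lem:char} we may
take $N$ semisimple, $N=\one\oplus N'$. Then $E=N'\oplus N'^\vee$ is an orthogonal $\one$-module,
with pairing given by $d_{N'}$ and $d_{N'}c_{N',N'^\vee}$. By \eqref{vBE}, the algebra $\one[E]$
has $v=(z_N+z_{N^\vee})\,\pr$. This is S-invariant, since $z_{N^\vee}=S^2z_N=z_N$.
\end{proof}

\subsection{Systems with a unique vacuum}

Suppose that $F$ is haploid. Then it is indecomposable, and $\Hom(F,\one)$ is spanned by $\eps$.
If $\Hom(B,\one)\ne0$, it follows that $\eps$ vanishes on $J$, so that $J=0$. For semisimple $\D$,
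haploid thus implies simple, and Theorem \ref{thm:simple} shows that haploid modular Frobenius
algebras are Lagrangian, as in \cite{KoR}. In general this fails.

\begin{prop}\label{prop:example}
Let $\ko$ have characteristic zero. There is a modular finite ribbon category $\D$ with haploid
commutative symmetric Frobenius algebras $F$ and $F'$, both of Frobenius-Perron dimension
$\FP(\D)^{1/2}$, such that $F$ is modular but not Lagrangian, and $F'$ is not modular.
\end{prop}

\begin{proof}
Let $H$ be the $16$-dimensional Hopf algebra generated by $k,x,y$, with relations
\[
k^4=1,\qquad kx=-xk,\qquad ky=-yk,\qquad x^2=y^2=xy+yx=0 ,
\]
in which $k$ is grouplike and $x,y$ have the coproducts $x\ot1+k\ot x$ and $y\ot1+k\ot y$. The
element $xy(1+k+k^2+k^3)$ is a two-sided integral, and the square of the antipode is conjugation
by $k$. In the basis $\{x^ay^bk^j\}$, the coefficient of $xyk^2$ is a left integral on $H$, and
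the distinguished grouplike element is $k^2=k^{-2}$. By \cite{KaR}, the pivotal structure given by
$k$ therefore makes $\D:=\Z(H\text{-mod})$ a ribbon category. Being a center, it is modular. In
$\D$ the Frobenius-Perron dimension is the vector space dimension, and $\FP(\D)=16^2$.

Realize $\D$ as left Yetter-Drinfeld modules. Then $L:=R(\one)$ is the algebra $H$, with the
adjoint action and with the coproduct as coaction. By Lemma \ref{lem:pivotal} and Theorem
\ref{thm:simple}, $L$ is a modular Frobenius algebra. The subspaces
\[
L_j:=\operatorname{span}\{k^j,\,xk^j,\,yk^j,\,xyk^j\},\qquad j\in\mathbb Z/4,
\]
are stable under the coaction and the action (for instance, $x$ acts as
$a\mapsto xa-kak^{-1}x$). They form a grading of the algebra $L$ in $\D$. The counit of $L$ is
colinear, hence a left integral on $H$, and so it is supported on $L_2$. The Frobenius form
therefore pairs $L_j$ with $L_{2-j}$.

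The subalgebra $B:=L_0$ is simple, because an ideal $I$ of $B$ is the degree-zero part of the
ideal $IL$ of $L$. The form identifies $L_2$ with $B^\vee$ and makes $L_1$ and $L_3$ orthogonal
$B$-modules. Set $F:=B[L_1\oplus L_3]$. As an object $F\cong L$, so $F$ is haploid and has
dimension $16$. By \eqref{vBE} its one-point correlator is $(\chi_L|_B)\,\pr$, which is
S-invariant because $\chi_L$ is. So $F$ is modular. It is not simple, and hence not Lagrangian.

By Proposition \ref{prop:bound}, the simple projective object $V$ occurs exactly once in $L$. It
is projective over $H$, hence free over the local subalgebra generated by $x$ and $y$. Thus
$\dim V$ is divisible by $4$, and $V\cong L_j$ for some $j$. Since $\one$ is a composition factor
of $L_0$ and of $L_2$, the index $j$ is odd. The algebra $F':=B[L_j\oplus L_j]$ is haploid, as
$\Hom(\one,L_i)=0$ for $i\ne0$, and it has dimension $16$. But $[F':V]=2$, so that
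$Sz_{F'}\ne z_{F'}$ by Proposition \ref{prop:bound}.
\end{proof}

The systems given by $F$ and $L$ have the same bulk object and the same torus partition function.
Yet the first vanishes at all genera $g\ge2$, while the second is non-zero at every genus.

\begin{rem}~\\[2pt]
(i) By Lemma \ref{lem:pivotal} and Theorem \ref{thm:simple}, $R(\one)$ is a modular Frobenius
algebra for every pivotal finite tensor category $\C$ whose center is ribbon for the induced
pivotal structure. For modular $\C$ this was conjectured in \cite[Rem.\,4.12(v)]{FS1} and proved
in \cite{Wo}.
\\[2pt]
(ii) For an indecomposable pivotal module category over a modular category, the bulk algebra
proposed in \cite{FS3} is the adjoint algebra. It is symmetric Frobenius by \cite{FS2} and
Lagrangian by \cite{SY2}. Theorem \ref{thm:simple} shows that it is modular, whether or not the
module category comes from a special Frobenius algebra.
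\\[2pt]
(iii) In \cite[Rem.\,4.12(ii)]{FS1} it is stated, by appeal to \cite{DMNO}, that a semisimple $\D$
contains a modular Frobenius algebra only if it is a Drinfeld center. The result of \cite{DMNO}
concerns separable algebras and does not apply to the non-simple algebras of Theorem
\ref{thm:nonsimple}. In characteristic $p>0$ the statement indeed needs an extra hypothesis, since
$N=\one^{\oplus p}$ satisfies the conditions of Corollary \ref{cor:exist} in every $\D$. Theorem
\ref{thm:main}(ii) is a version that holds for all $\D$ and all $\ko$. In characteristic zero the
unrestricted statement is equivalent to the assertion that an object $N$ as in Corollary
\ref{cor:exist} exists only in Drinfeld centers. We have neither proved nor disproved that
assertion.
\end{rem}

\end{document}
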